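\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cg}{C^{\mathrm{gr}}}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Simple real graded division algebras]{A Short Proof of the Classification of Simple Real Graded Division Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classification, up to equivalence, of division gradings by abelian groups on finite-dimensional simple real algebras is derived from the theorem of Frobenius by two elementary lemmas and one induction.
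\end{abstract}

\maketitle

\section{Introduction}

By a \textit{graded division algebra} one means a graded unital algebra whose nonzero homogeneous elements all have inverses. Every finite-dimensional simple algebra with a group grading is a matrix algebra over a simple graded division algebra, so these are the objects one has to classify first. For abelian groups and algebraically closed fields this was done in \cite{BSZ,BZ02}; see also \cite[Chapter 2]{EK}.

The real case was treated independently by Bahturin and Zaicev \cite{BZ16} and by Rodrigo-Escudero \cite{RE}. The list in \cite{BZ16} omits one family, which appears in \cite{RE}. The corrected statement is \cite[Theorem 3.1]{BZ18}, and this is what we prove. The argument of \cite{BZ16} runs through six cases, according to the center and the identity component, and decomposes the grading group. That of \cite{RE} uses symplectic bases for bicharacters on $\ZZ_2^n$ and $\ZZ_2^n\times\ZZ_4$, quadratic forms over $\mathbb{F}_2$, refinements of gradings and the Double Centralizer Theorem. It also gives the classification up to isomorphism, which is not considered here. Algebras that need not be simple are studied in \cite{BZ18} through cyclic decompositions of the group, and in \cite{BEK,EK21} through Galois theory.

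The proof below rests on one observation. Except for gradings over $\C$, the center has exactly two square classes of homogeneous elements, \textit{whether it is $\R$ or $\C$}. They are represented by $1$ and $c$, where $c=-1$ or $c=i$. Once $c$ is written in place of $-1$, the central and non-central cases become the same, and a single induction (Proposition \ref{pmain}) covers all three identity components. The grading group is never decomposed. No bicharacters, quadratic forms or cocycles occur, and neither the Skolem--Noether Theorem nor the Double Centralizer Theorem is needed.

Several ingredients are borrowed. Splitting off a quaternion subalgebra is classical and is used in both \cite{BZ16} and \cite{RE}. The building blocks and the invariants that separate the types come from these two papers, and the computation showing that certain squares are central is adapted from \cite{BZ16}. The substitution $x\mapsto xu^{-1}$ in the induction is the familiar one behind $\HH\ot\HH\cong M_4(\R)$. Working over the center as a graded field is standard in valuation theory \cite{HW}, and is applied to real algebras in \cite{BK}.

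The classification is stated as Theorem \ref{tmain}, and the completeness of its list is proved in Sections \ref{slemmas} and \ref{sind}. Theorem \ref{tall} records the usual consequence for arbitrary gradings.

\section{Preliminaries}\label{spre}

All algebras are real, associative, unital and finite-dimensional, and all grading groups are abelian. Homogeneous elements are understood to be nonzero. Angle brackets denote the real linear span.

\subsection{Division gradings and their equivalence}

Let $R=\bigoplus_{g\in G}R_g$ be a graded division algebra. The identity component $R_e$ is a division algebra, so by the theorem of Frobenius it is $\R$, $\C$ or $\HH$. If $x$ has degree $g$, then $R_g=xR_e$. The support $\{g\mid R_g\ne0\}$ is a finite subgroup of $G$, and until Section \ref{sall} we take it to be $G$. A graded subalgebra of $R$ is again a graded division algebra, since $x^{-1}$ is a polynomial in $x$. As $G$ is abelian, the centralizer of any set of homogeneous elements is graded. In particular, the center is graded.

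Two graded division algebras are \textit{equivalent}, written $R\sim S$, if some algebra isomorphism $\varphi:R\to S$ maps each component onto a component. Since $R_gR_h=R_{gh}$, the induced bijection of supports is a group isomorphism. Hence equivalence is the same as the \textit{weak isomorphism} of \cite{BZ16}. We shall use the following test.
\begin{enumerate}
\item[(E)] \textit{An algebra isomorphism $\varphi:R\to S$ is an equivalence if $\varphi(R_e)=S_e$ and $\varphi$ sends some set of homogeneous generators of $R$ to homogeneous elements.}
\end{enumerate}
Indeed, each component of $R$ is $wR_e$ for a product $w$ of the generators, and its image is the component $\varphi(w)S_e$.

\subsection{Tensor products}

The tensor product $A\ot B$ of graded algebras, always taken over $\R$, is graded by the direct product of the two groups, with components $A_g\ot B_h$. If $A$ and $B$ are graded division algebras and $B_e=\R$, then its homogeneous elements are pure tensors, so it is a graded division algebra. In the other direction we have:
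\begin{enumerate}
\item[(T)] \textit{Let $A$, $B$ be commuting graded subalgebras of a graded division algebra $R$. If multiplication $A\ot B\to R$ is bijective and $R_e\subset A$, then $R\sim A\ot B$.}
\end{enumerate}
Indeed, if $a\in A$ and $b\in B$ have the same degree, then $b\in aR_e\subset A$, so $b\in A\cap B=\R$. Thus the supports of $A$ and $B$ meet trivially, and the nonzero subspaces $A_gB_h$ have distinct degrees.

\subsection{The center. Pauli gradings}\label{sscenter}

If $R$ is simple, then its center $Z$ is $\R$ or $\C$. If $Z=\C\subset R_e$, then the components of $R$ are complex subspaces, so we have a division grading of $M_n(\C)$ as a complex algebra. By definition, these are the \textit{Pauli gradings}. Their description by generalized Pauli matrices \cite[Theorem 2.15]{EK} will not be needed.

If $Z=\C\not\subset R_e$, then $Z=\R\oplus\R z$ with $z$ of degree $g\neq e$. As $g^2\ne g$, the square $z^2$ is real, so $z\in\R i$. Thus $Z$ is the $\ZZ_2$-graded algebra $\C^{(2)}=\R\oplus\R i$. Put
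\[
c=-1\ \text{ if } Z=\R,\qquad c=i\ \text{ if } Z=\C^{(2)}.
\]
In both cases $Z=\R[c]$, and the homogeneous elements of $Z$ are the $rc^n$ with $r>0$ and $n\in\ZZ$. This gives:
\begin{enumerate}
\item[(S)] \textit{If $x$ is homogeneous and $x^2\in Z$, then after multiplying $x$ by a homogeneous element of $Z$ we have $x^2=1$ or $x^2=c$.}
\end{enumerate}

\section{Building blocks. Main Theorem}\label{sblocks}

For $t\in\{1,-1,i\}$, consider the real subalgebra of $M_2(\C)$ generated by
\[
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad
x=\sqrt{t}\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
It has basis $1,J,x,Jx$ over its center $\R[t]$, with multiplication determined by
\begin{equation}\label{erel}
J^2=-1,\qquad x^2=t,\qquad Jx=-xJ.
\end{equation}
Let $m=2$ if $t=\pm1$, and $m=4$ if $t=i$. Then $x^m=\pm1$, and the monomials $J^ax^b$ with $0\le a<2$, $0\le b<m$ form a real basis. Giving $J^ax^b$ the degree $(a,b)\in\ZZ_2\times\ZZ_m$ defines a graded division algebra $Q_t$ with identity component $\R$. Giving it the degree $b\in\ZZ_m$ defines a graded division algebra $\bQ_t$ with identity component $\langle1,J\rangle\cong\C$. In the notation of \cite{BZ16,BZ18},
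\[
\begin{array}{lll}
Q_1=M_2^{(4)},\quad & Q_{-1}=\HH^{(4)},\quad & Q_i=M_2^{(8)},\\[3pt]
\bQ_1=M_2^{(2)}, & \bQ_{-1}=\HH^{(2)}, & \bQ_i=M_2(\C,\ZZ_4).
\end{array}
\]
The underlying algebras of the three columns are $M_2(\R)$, $\HH$ and $M_2(\C)$. We abbreviate $Q_1$ to $M$. The symbol $\HH$ alone denotes the trivially graded quaternions, and $M_4^{(4)}$ stands for $\HH\ot\HH^{(4)}$.

\begin{theorem}\label{tmain}
Let $R=M_n(D)$, where $D=\R$, $\HH$ or $\C$, carry a division grading with abelian support $G$. Then either the grading is a Pauli grading, or
\[
R\sim S\ot M^{\ot k},
\]
where $k\ge0$ and $S$ is one of the following thirteen algebras.
\begin{center}
\upshape\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|lll}
 & $\dim R_e=1$ & $\dim R_e=2$ & $\dim R_e=4$\\ \hline
$D=\R$ & (i) $\R$ & (ii) $M_2^{(2)}$ & (iii) $M_4^{(4)}$\\ \hline
$D=\HH$ & (iv) $\HH^{(4)}$ & (v) $\HH^{(2)}$ & (vi) $\HH$\\ \hline
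$D=\C$, $\exp G=2$ & (vii) $\C^{(2)}$ & (viii) $M_2^{(2)}\ot\C^{(2)}$ & (xi) $\HH\ot\C^{(2)}$\\ \hline
$D=\C$, $\exp G=4$ & (ix) $M_2^{(8)}$ & (x) $M_2(\C,\ZZ_4)$ & (xii) $\HH\ot M_2^{(8)}$\\
 & & (x$'$) $M_2^{(2)}\ot M_2^{(8)}$ &
\end{tabular}
\end{center}
Conversely, each $S\ot M^{\ot k}$ is a simple graded division algebra, it is not equivalent to a Pauli grading, and its equivalence class determines $S$ and $k$.
\end{theorem}

\begin{remark}
The numbering follows the June 2015 preprint of \cite{BZ16}, where the Pauli gradings form type (xiii), but here $k$ starts at $0$ in every type. Type (x$'$) is the family missing from that paper.
\end{remark}

\begin{proof}[Proof of the converse]
In $S\ot M^{\ot k}$ at most one factor has identity component larger than $\R$, and at most one has center larger than $\R$. So the product is a simple graded division algebra. Its center is $\R$ or $\C^{(2)}$, so it is not a Pauli grading. It has the invariants shown in its row and column, because $\HH\ot\HH\cong M_4(\R)$ and $\HH\ot\C\cong M_2(\C)$. These invariants separate all types except (x) and (x$'$). In type (x$'$), the generator $x$ of $M_2^{(8)}$ has degree of order $4$ and centralizes the identity component. In type (x), every element whose degree has order $4$ anticommutes with the element $J$ of the identity component. Hence $S$ is determined, and the dimension then gives $k$.
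\end{proof}

\section{Two lemmas on anticommuting pairs}\label{slemmas}

In this section and the next, $R$ is a graded division algebra whose center $Z$ is $\R$ or $\C^{(2)}$, and $d=\dim R_e$. By Subsection \ref{sscenter}, this covers all gradings in Theorem \ref{tmain} other than the Pauli gradings. Simplicity will not be used again.

\begin{definition}
A \textit{$t$-pair} in $R$, where $t\in\{1,-1,c\}$, consists of homogeneous elements $J,x$ that satisfy \eqref{erel} and are such that $R_e$ is spanned by the first $d$ of the elements $1,J,x,Jx$.
\end{definition}

For $d\le2$ the last condition does not involve $x$, so $x$ may be rescaled as in (S).

\begin{lemma}\label{lexist}
If $R\ne Z$, then $R$ has a $t$-pair for some $t$.
\end{lemma}

\begin{proof}
If $d=4$, take two of the standard quaternion units in $R_e$. Let $d\le2$, so that $R_e$ is $\R$ or $\C$. For homogeneous $x,y$, the commutator $\lambda=xyx^{-1}y^{-1}$ lies in $R_e$. Left multiplication by $\lambda$ on $R$ is a commutator of linear maps, so it has determinant $1$. Since $R$ is a left vector space over $R_e$, this determinant has absolute value $|\lambda|^{\dim R}$. Hence $|\lambda|=1$. If $x\mu=\overline{\mu}x$ for all $\mu\in R_e$, it follows that
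\begin{equation}\label{esq}
x^2y=x\lambda yx=\overline{\lambda}\lambda\,yx^2=yx^2
\end{equation}
for every homogeneous $y$, that is, $x^2\in Z$.

Suppose $d=2$, and write $R_e=\langle1,J\rangle$ with $J^2=-1$. Since $Z_e=\R$, some homogeneous $x$ does not commute with $J$. Conjugation by $x$ is then the nontrivial automorphism $\mu\mapsto\overline{\mu}$ of the real algebra $R_e$. So $xJ=-Jx$, and $x^2\in Z$ by \eqref{esq}. Rescaling $x$ by (S) gives a pair.

Suppose $d=1$. Then all the commutators above are $\pm1$, and \eqref{esq} applies to every homogeneous $x$. As $R\ne Z$, there are anticommuting homogeneous elements $u,v$. Rescale the three pairwise anticommuting elements $u,v,uv$ by (S). Two of them, say $x$ and $y$, now have the same square. Then $J=xy^{-1}$ anticommutes with $x$, and $J^2=-x^2y^{-2}=-1$.
\end{proof}

\begin{lemma}\label{lsplit}
Let $J,x$ be a $t$-pair, $A$ the subalgebra it generates, and $K$ the centralizer of $A$ in $R$.
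\begin{enumerate}
\item[\rm(a)] $K$ is a graded division algebra with center $Z$, with $K_e=\R$ and with $\dim K=\frac14\dim R$.
\item[\rm(b)] $A$ is equivalent to $Q_t$, $\bQ_t$ or $\HH$, according as $d=1$, $2$ or $4$.
\item[\rm(c)] If $K=\R[t]\ot N$ for a graded subalgebra $N$, then $R\sim A\ot N$. In particular, $R\sim A\ot K$ if $t=\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{erel}, the conjugations by $J$ and by $x$ are commuting linear maps of order $2$. So $R$ is the direct sum of their four joint eigenspaces. The invertible elements $1,J,x,Jx$ lie one in each eigenspace, whence
\begin{equation}\label{edec}
R=K\oplus JK\oplus xK\oplus JxK.
\end{equation}
It follows that an element central in $K$ is central in $R$, and that $K_e\subset K\cap\langle1,J,x,Jx\rangle=\R$. This gives (a).

By \eqref{edec}, the elements $1,J,x,Jx$ are a basis of $A$ over $\R[t]$. They multiply according to \eqref{erel}, and $A_e=R_e$. So (b) follows from (E) if $d\le2$, while $A=R_e$ if $d=4$. In (c), multiplication $A\ot N\to R$ is bijective by \eqref{edec}, and (T) applies.
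\end{proof}

\section{Completeness of the list}\label{sind}

\begin{proposition}\label{pmain}
For some $k\ge0$ and some $B\in\{Z,Q_c\}$, the algebra $R$ is equivalent to
\[
\begin{array}{ll}
B\ot M^{\ot k} & \text{if } d=1,\\[3pt]
\bQ_1\ot B\ot M^{\ot k}\quad\text{or}\quad \bQ_c\ot M^{\ot k}\qquad & \text{if } d=2,\\[3pt]
\HH\ot B\ot M^{\ot k} & \text{if } d=4.
\end{array}
\]
\end{proposition}

\begin{proof}
We use induction on $\dim R$, the case $R=Z$ being trivial. By Lemma \ref{lexist} we can choose a $t$-pair $J,x$, and we take $t=1$ if this is possible. If it is not possible and $d\le2$, we take $t=c$, as (S) allows. Let $A$ and $K$ be as in Lemma \ref{lsplit}. By part (a) and induction, $K\sim B\ot M^{\ot k}$.

If $t=1$ or $d=4$, then $t$ is real. So $R\sim A\ot K$, where $A$ is equivalent to $M$, $\bQ_1$ or $\HH$, and we are done.

Otherwise $d\le2$, $t=c$, and $R$ has no $1$-pair. Then $K$ has no homogeneous element $u$ with $u^2=c$, since $J,\,xu^{-1}$ would be a $1$-pair. On the other hand, $Q_c$ has homogeneous square roots of both $c$ and $\overline{c}=c^{-1}$, namely its second generator and the inverse of that generator. Therefore $B=Z=\R[t]$, and Lemma \ref{lsplit} gives $R\sim A\ot M^{\ot k}$ with $A\sim Q_c$ or $A\sim\bQ_c$.
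\end{proof}

\begin{proof}[End of the proof of Theorem \ref{tmain}]
The triple $(Z,Q_c,\bQ_c)$ is
\[
(\R,\ \HH^{(4)},\ \HH^{(2)})\qquad\text{or}\qquad(\C^{(2)},\ M_2^{(8)},\ M_2(\C,\ZZ_4)).
\]
Substituting in Proposition \ref{pmain}, we get $R\sim S\ot M^{\ot k}$, where $S$ is either one of the thirteen entries of the table or $M_2^{(2)}\ot\HH^{(4)}$. In this last algebra, let $J,x$ and $u,v$ be the defining generators of the two factors, so that $x^2=1$ and $J^2=u^2=v^2=-1$. Then $J,\,xuv$ is a $(-1)$-pair, and its $4$-dimensional centralizer has the $1$-pair $uv,\,Ju$. By Lemma \ref{lsplit}, $M_2^{(2)}\ot\HH^{(4)}\sim\HH^{(2)}\ot M$, which is of type (v).
\end{proof}

\begin{remark}
The statement in \cite{BZ16} also describes some types as coarsenings or as Clifford algebras. Both descriptions can now be read off.

Replacing each factor $\bQ_t$ by $Q_t$, and $\HH$ by $\HH^{(4)}$, refines any grading in the table to a division grading with one-dimensional components, without changing the row. By Theorem \ref{tmain}, every type is therefore a coarsening of the first type in its row. Also (vi) is a coarsening of (v), since $\HH$ is a coarsening of $\HH^{(2)}$.

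Let $\cg(p,q)$ be the Clifford algebra with $p$ generators of square $-1$ and $q$ of square $1$, with its natural $\ZZ_2^{p+q}$-grading. In $\cg(p+1,q+1)$, pick generators $J,x$ with squares $-1,1$, and let $f$ run over the other generators. The elements $Jxf$ commute with $J$ and $x$ and satisfy the same relations as the elements $f$. This gives the classical equivalence $\cg(p+1,q+1)\sim\cg(p,q)\ot M$. Starting from $\cg(0,0)=\R$, $\cg(2,0)=\HH^{(4)}$ and $\cg(1,0)=\C^{(2)}$, we find that types (i), (iv) and (vii) are $\cg(k,k)$, $\cg(k+2,k)$ and $\cg(k+1,k)$, respectively.
\end{remark}

\section{Arbitrary gradings on simple real algebras}\label{sall}

As in \cite{BZ16}, the passage to arbitrary gradings uses the graded Wedderburn--Artin theorem, which holds over any field. Let $G$ be a finite abelian group, $\Delta$ a $G$-graded division algebra with support $T$, and $\kappa:G/T\to\ZZ_{\ge0}$ a nonzero function. Let $V$ be a graded right $\Delta$-module with a homogeneous basis that has $\kappa(X)$ elements with degree in $X$, for each coset $X\in G/T$. Write $\cM(\Delta,\kappa)$ for $\End_\Delta V$ with the induced grading.

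By \cite[Theorem 2.6 and Corollary 2.12]{EK}, every finite-dimensional $G$-graded algebra without proper nonzero graded ideals is isomorphic, as a $G$-graded algebra, to some $\cM(\Delta,\kappa)$, and the isomorphism criterion stated below holds. Being a matrix algebra over $\Delta$, the algebra $\cM(\Delta,\kappa)$ is simple exactly when $\Delta$ is. So Theorem \ref{tmain} yields the following.

\begin{theorem}\label{tall}
A finite-dimensional simple real algebra graded by a finite abelian group $G$ is isomorphic to some $\cM(\Delta,\kappa)$, where $\Delta$ either has a Pauli grading or is equivalent to one of the algebras $S\ot M^{\ot k}$ of Theorem \ref{tmain}. Moreover, $\cM(\Delta,\kappa)\cong\cM(\Delta',\kappa')$ if and only if $\Delta\cong\Delta'$ as $G$-graded algebras and there is $g\in G$ with $\kappa'(X)=\kappa(gX)$ for all $X\in G/T$.\hfill$\square$
\end{theorem}

\end{document}
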